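\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}

\newcommand{\out}{\operatorname{out}}
\newcommand{\capp}{\operatorname{cap}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\In}{\operatorname{In}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vE}{\vec{E}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LA}{\mathrm{LA}}
\newcommand{\RLA}{\mathrm{RLA}}
\newcommand{\MLA}{\mathrm{MLA}}

\title{Optimal local algorithms for the maximum flow and minimum cut in arbitrary networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine exactly how well a maximum flow and a minimum fractional cut can be approximated by local algorithms in multisource-multitarget networks.
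For every radius $r$, we construct a deterministic local algorithm that outputs a flow with additive error at most $1/(r+2)$ times the total capacity, and one that outputs a fractional cut with error at most $1/(4r+2)$ times the total capacity.
No bound on the degrees or on the capacities is assumed.
Both constants are best possible for every $r$, even on paths and for randomized algorithms.
Thus the optimal radius in the local flow theorem of Cs\'oka and Pongr\'acz is $\lceil 1/\eps\rceil-2$.
We also find integer flows in radius $O(1/\eps)$, and we extend the algorithms to unimodular random networks of unbounded degree.
\end{abstract}

\section{Introduction}

A deterministic local algorithm ($\LA$) of radius $r$ computes its output at a vertex or an edge from the isomorphism type of the $r$-neighborhood.
A random local algorithm ($\RLA$) may also read independent random seeds placed on the vertices of this neighborhood, and a mixed local algorithm ($\MLA$) may read one random seed shared by the whole graph.
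These are the constant-time algorithms of Linial's distributed model \cite{Linial}; see \cite{Suomela} for a survey and \cite{Csoka} for a comparison of the variants.

Cs\'oka and Pongr\'acz \cite{CsP} proved that the maximum flow is approximable in $\LA$.
For every degree bound $d$ and every $\eps>0$, they gave a local algorithm whose output is a flow of value at least the maximum minus $\eps\capp(N)$, where $\capp(N)$ is the total capacity of the network $N$.
For bounded capacities they also approximated the minimum fractional cut.
Their algorithm augments along short paths in a random order, much as Nguyen and Onak \cite{NgOn} do for matchings, and they remark that the method can be refined to give a radius of about $d^{1/\eps}$.

Smaller radii can be obtained from other work.
The distributed solvers for packing programs of Kuhn, Moscibroda and Wattenhofer \cite{KMW06,KMW16} apply to the program of source--target paths of length at most $1/\eps$.
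So do the algorithms for length-constrained flows of Haeupler, Hershkowitz and Saranurak \cite{HHS}.
These give a radius that is polynomial in $1/\eps$, with further factors depending on the number of vertices, or on the degrees and capacities.
The closest recent result we know of is due to Cohen and Roghani \cite{CR}, who find a $(1-\eps)$-approximate fractional matching in radius $O(\eps^{-1}\log d)$.
Their guarantee is multiplicative, which is impossible for general flows, and neither their result nor ours contains the other.

In this paper we find the optimal radius.
For flows and $\eps\le 1/2$, it is exactly $\lceil 1/\eps\rceil-2$, whatever the degrees and capacities are.
An algorithm of radius $r$ cannot send anything along a path with $r+2$ edges, because the first edge does not see whether the last one is blocked.
We show that no network is worse than this path, relative to its total capacity.
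We obtain the exact answer for fractional cuts as well.

An error of order $1/r$ is what one expects from $r$ steps of a first-order saddle-point method \cite{ChP,Sherman}.
Such methods satisfy the conservation law only approximately; see also \cite{LS}.
Repairing this costs both value and radius, and for the exact bound we can afford no waste in either.
We let waves travel on the edges of the network for $r/2$ steps, and we account for their energy in two ways.
Red energy is measured from the potential of the targets and moves forward along the edges.
Blue energy is measured from the potential of the sources and moves backward.
The two kinds are dissipated at the same places and in equal amounts, and the total dissipation is at least $r/2$ times the value of a fractional cut.
Tracing a dissipated red unit back to a source, and the corresponding blue unit back to a target, gives a source--target walk.
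These walks form the flow.
The only loss comes from the energy present at the start.

Several ingredients are classical.
The iteration is of Peaceman--Rachford type \cite{LM}, written in the wave variables of digital filters \cite{Fettweis}.
For the connection between optimization and circuits, see \cite{Minty,BPRS}.
Tracing by proportional sharing is used for power grids \cite{Bialek}.
Our contribution is the two-color accounting, which turns the iteration into an exact flow within the optimal radius.

In the last section we treat unimodular random networks.
Lov\'asz \cite{Lovasz} proved a very general, nonconstructive Maximum Flow Minimum Cut Theorem for measurable networks.
It was left open in \cite{CsP} whether local algorithms exist beyond unimodular networks of bounded degree.
We show that they exist in all locally finite unimodular networks with finite expected capacity at the root.

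\section{Model and results}

We use the model of \cite{CsP}, without the degree bound.
A network $N=(G,c)$ consists of a finite graph $G$ and a capacity function $c\colon\vE\to[0,\infty)$.
Here $\vE$ contains both orientations $e=(a,b)$ and $-e=(b,a)$ of each edge of $G$.
We call $a$ the tail and $b$ the head of $(a,b)$.
The vertex set $V$, of size $n$, is partitioned into the sources $S$, the regular vertices $R$ and the targets $T$.
Let $\out(v)$ be the set of edges with tail $v$, and let $\capp(N)=\sum_{e\in\vE}c(e)$.
For a real number $z$, we write $z^+=\max(z,0)$ and $[z]=\min(z^+,1)$.

A \emph{flow} is a function $f\colon\vE\to\R$ with $f(-e)=-f(e)$ and $f(e)\le c(e)$ for all $e$, and $\sum_{e\in\out(v)}f(e)=0$ for all $v\in R$.
A \emph{fractional cut} is a function $X\colon V\to[0,1]$ that is $0$ on $S$ and $1$ on $T$.
It is a \emph{cut} if it takes only the values $0$ and $1$.
The values of these objects are
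\begin{equation*}
\|f\|=\sum_{v\in S}\ \sum_{e\in\out(v)}f(e),\qquad
\|X\|=\sum_{(a,b)\in\vE}c(a,b)\big(X(b)-X(a)\big)^+ .
\end{equation*}
Let $f^*=f^*(N)$ be a maximum flow.
If $\theta$ is uniform in $(0,1)$, then the indicator of $\{X\ge\theta\}$ is a cut with expected value $\|X\|$.
So by the Maximum Flow Minimum Cut Theorem \cite{FoFu}, the minimum value of a cut and the minimum value of a fractional cut both equal $\|f^*\|$.

\subsection{Optimal local flow and cut algorithms}

Let $B_r(v)$ be the rooted subnetwork induced by the vertices at distance at most $r$ from $v$ in $G$.
Let $B_r(e)$ be the one induced by the vertices at distance at most $r$ from an endpoint of $e$.
A \emph{local flow algorithm} of radius $r$ is a function $F$ of the isomorphism type of $B_r(e)$ such that $F(N)=\big(e\mapsto F(B_r(e))\big)$ is a flow in every network $N$.
Local fractional cut algorithms are defined in the same way from $B_r(v)$.
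In the randomized variants, the output must be feasible almost surely.

\begin{Theorem}\label{thm:flow}
For every integer $r\ge0$, there is a deterministic local flow algorithm $F_r$ of radius $r$ such that every network $N$ satisfies
\begin{equation*}
\|F_r(N)\|\ge\|f^*(N)\|-\frac{\capp(N)}{r+2}.
\end{equation*}
\end{Theorem}

\begin{Theorem}\label{thm:cut}
For every integer $r\ge0$, there is a deterministic local fractional cut algorithm $C_r$ of radius $r$ such that every network $N$ satisfies
\begin{equation*}
\|C_r(N)\|\le\|f^*(N)\|+\frac{\capp(N)}{4r+2}.
\end{equation*}
\end{Theorem}

Taking the level set of $C_r$ at a shared random threshold gives an $\MLA$ that outputs a cut and satisfies the same bound in expectation.

\begin{Theorem}\label{thm:lower}
For every $r\ge0$, the constants $1/(r+2)$ and $1/(4r+2)$ above cannot be decreased, even if $G$ is a path and all capacities are $0$ or $1$.
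This remains true for the expected error of algorithms that use private seeds, a shared seed and unique vertex identifiers.
\end{Theorem}

\subsection{Bounded networks and integer flows}

When the degrees and the capacities are bounded, the error can be compared with the number of vertices.

\begin{Corollary}\label{cor:bounded}
Consider the networks with degrees at most $d\ge2$ and capacities at most $M>0$, and let $\eps>0$.
\begin{enumerate}
\item There is an $\LA$ of radius $\lceil dM/\eps\rceil$ that finds a flow of value at least $\|f^*\|-\eps n$.
Every such algorithm has radius at least $\lfloor d/2\rfloor M/\eps-3$.
\item The parameter $\|f^*\|/n$ can be estimated, with expected error less than $\eps$, from the neighborhoods of radius $\lceil dM/\eps\rceil+1$ of $\lceil (dM/\eps)^2\rceil$ independent uniform random vertices.
\end{enumerate}
\end{Corollary}

Integer flows cannot be approximated without private seeds \cite{CsP}.
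With such seeds, the radius has the same order as before.

\begin{Theorem}\label{thm:integer}
For every integer $k\ge1$, there is an $\RLA$ $F$ of radius $O(k)$ that outputs an integer flow in every network $N$ with integer capacities, and satisfies
\begin{equation*}
\E\|F(N)\|\ge\|f^*(N)\|-\frac{14\capp(N)}{k}.
\end{equation*}
The constant in $O(k)$ is absolute.
\end{Theorem}

By Theorem~\ref{thm:lower}, this is optimal up to a constant factor.
We do not determine the best constant for integer flows.

\section{Proofs}

An \emph{arc} is an edge $(a,b)\in\vE$ with positive capacity such that $a\notin T$ and $b\notin S$.
Only arcs contribute to the value of a fractional cut.
An arc is \emph{direct} if it goes from $S$ to $T$, a \emph{source arc} if it goes from $S$ to $R$, a \emph{target arc} if it goes from $R$ to $T$, and \emph{inner} if it goes from $R$ to $R$.
Let $D$ be the total capacity of the direct arcs, $I$ that of the inner arcs, and $J$ that of the source and target arcs together.
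Then $I+J\le\capp(N)$.

Suppose that a function $g$ on the arcs satisfies $0\le g\le c$, and has equal inflow and outflow at each regular vertex.
Extend it by $0$ to $\vE$.
Then $e\mapsto g(e)-g(-e)$ is a flow, and its value is the sum of $g$ over the arcs leaving $S$.
All our flows are obtained in this way.

\subsection{Potentials and waves}\label{sub:waves}

An \emph{end} is a pair $(e,v)$, where $e$ is an arc and $v$ is a regular endpoint of $e$.
In each step $t=1,2,\dots$, we define a potential $p_t\colon V\to[0,1]$, which is $1$ on $S$ and $0$ on $T$.
We also define two real numbers for every inner arc $e$: the wave $u_t(e)$ sent by its tail, and the wave $w_t(e)$ sent by its head.
Initially,
\begin{equation*}
u_0(e)=1,\qquad w_0(e)=0 .
\end{equation*}

In step $t$, a regular vertex $v$ considers a trial potential $p\in[0,1]$.
At an end $(e,v)$ of an inner arc, put
\begin{equation*}
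s=\begin{cases}
p-w_{t-1}(e)&\text{if $v$ is the tail of $e$,}\\
u_{t-1}(e)-p&\text{if $v$ is the head of $e$,}
\end{cases}
\qquad j=[s],\qquad \delta=s-j .
\end{equation*}
At the end of a source or target arc, put $j=1$.
We call $j$ the \emph{current} at the end.
The net inflow
\begin{equation*}
\Phi(p)=\sum_{e\text{ has head }v}c(e)\,j(e,v)-\sum_{e\text{ has tail }v}c(e)\,j(e,v)
\end{equation*}
is a continuous function of $p$.
Let $p_t(v)$ be the smallest $p\in[0,1]$ with $\Phi(p)\le0$, or let $p_t(v)=1$ if there is no such $p$.
Then $p=p_t(v)$ satisfies
\begin{equation}\label{eq:kirchhoff}
p\,\Phi(p)\ge0,\qquad (1-p)\,\Phi(p)\le0 .
\end{equation}
Write $s_t(e,v)$, $j_t(e,v)$ and $\delta_t(e,v)$ for the values belonging to $p=p_t(v)$.
The new waves on an inner arc $e=(a,b)$ are
\begin{equation*}
u_t(e)=w_{t-1}(e)+2j_t(e,a),\qquad w_t(e)=u_{t-1}(e)-2j_t(e,b).
\end{equation*}
By induction on $t$, everything that $v$ computes in step $t$ is determined by $B_t(v)$.

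The \emph{red} and the \emph{blue energy} of a wave $z$ are
\begin{equation*}
P(z)=\frac{z^2}{4},\qquad Q(z)=\frac{(z-1)^2}{4}.
\end{equation*}

\begin{Lemma}\label{lem:energy}
Let $e=(a,b)$ be an inner arc, and let $t\ge1$.
With $p,j,\delta$ taken at the tail in step $t$,
\begin{equation}\label{eq:tail}
P(w_{t-1})+pj=P(u_t)+\delta^+,\qquad Q(w_{t-1})=Q(u_t)+(1-p)j+\delta^+ .
\end{equation}
With $p,j,\delta$ taken at the head in step $t$,
\begin{equation}\label{eq:head}
P(u_{t-1})=P(w_t)+pj+\delta^+,\qquad Q(u_{t-1})+(1-p)j=Q(w_t)+\delta^+ .
\end{equation}
Moreover, if $m_t=(u_t-w_t)/2$, then for every $h\ge0$,
\begin{equation}\label{eq:telescope}
\sum_{t=1}^h\big(p_t(a)-p_t(b)\big)=\sum_{t=1}^h\big(\delta_t(e,a)+\delta_t(e,b)\big)+m_h-\frac12 .
\end{equation}
\end{Lemma}

\begin{proof}
If $\delta>0$ then $j=1$, and if $\delta<0$ then $j=0$.
Hence $j\delta=\delta^+$.
At the tail, $(u_t-w_{t-1})/2=j$ and $(u_t+w_{t-1})/2=p-\delta$.
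Therefore
\begin{equation*}
P(u_t)-P(w_{t-1})=j(p-\delta),\qquad Q(u_t)-Q(w_{t-1})=j(p-\delta-1),
\end{equation*}
which is \eqref{eq:tail}.
At the head, $(u_{t-1}-w_t)/2=j$ and $(u_{t-1}+w_t)/2=p+\delta$, and \eqref{eq:head} follows in the same way.
Subtracting the two expressions for the potentials, we get
\begin{equation*}
p_t(a)-p_t(b)=\delta_t(e,a)+\delta_t(e,b)+m_t-m_{t-1}.
\end{equation*}
Since $m_0=1/2$, summation gives \eqref{eq:telescope}.
\end{proof}

\subsection{Accounting for the energy}\label{sub:ledger}

Fix $r\ge1$, and let $h=\lceil r/2\rceil$.
Give the steps $t=1,\dots,h$ weight $\omega_t=1$, except that $\omega_h=1/2$ if $r$ is odd.
Then $\sum_t\omega_t=r/2$, and
\begin{equation*}
X_r=1-\frac2r\sum_{t=1}^h\omega_tp_t
\end{equation*}
is a fractional cut.
The value $X_r(v)$ is determined by $B_h(v)$.

We record the movement of the energy between \emph{stations}.
For $1\le t\le h$, there is a station $(v,t)$ for each regular vertex $v$, and a station $(e,v,t)$ for each end $(e,v)$.
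If $r$ is even, then each inner arc $e$ also has a \emph{final station} $(e,*)$.
We say that $(e,v,t)$ and $(e,*)$ \emph{belong to} $e$.
Every amount in the following four rules is understood to be multiplied by the capacity $c(e)$ of the arc concerned.

\begin{enumerate}
\item \emph{Transfers at an end.}
Let $p=p_t(v)$ and $j=j_t(e,v)$.
If $v$ is the tail of $e$, then a red amount $\omega_tpj$ goes from $(v,t)$ to $(e,v,t)$, and a blue amount $\omega_t(1-p)j$ goes from $(e,v,t)$ to $(v,t)$.
If $v$ is the head of $e$, then the same amounts go in the opposite directions.

\item \emph{Transfers by a wave.}
Let $e$ be an inner arc with endpoints $v$ and $v'$, and let $z$ be the wave sent by $v$ on $e$ in step $t$.
If $t<h$, then a red amount $P(z)$ and a blue amount $Q(z)$ go from $(e,v,t)$ to $(e,v',t+1)$.
If $t=h$ and $r$ is even, then they go from $(e,v,h)$ to $(e,*)$.
If $t=h$ and $r$ is odd, then there is no such transfer.

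\item \emph{Supplies.}
A station $(e,v,t)$ has a \emph{genuine} red supply $\omega_t$ if $e$ is a source arc, and a genuine blue supply $\omega_t$ if $e$ is a target arc.
For an inner arc $e=(a,b)$, the station $(e,b,1)$ has a \emph{spurious} red supply $P(u_0)=1/4$, and $(e,a,1)$ has a spurious blue supply $Q(w_0)=1/4$.
Note that $Q(u_0)=P(w_0)=0$.

\item \emph{Consumption.}
The station $(e,v,t)$ consumes the following amount of each color:
\begin{equation*}
\begin{cases}
\omega_t\big(1-p_t(v)\big)&\text{if $e$ is a source arc,}\\
\omega_t\,p_t(v)&\text{if $e$ is a target arc,}\\
\delta_t(e,v)^+&\text{if $e$ is inner and $\omega_t=1$,}\\
\tfrac12\big(s_t(e,v)-\tfrac12\big)^+&\text{if $e$ is inner and $\omega_t=\tfrac12$.}
\end{cases}
\end{equation*}
The final station $(e,*)$ consumes $\big(m_h(e)-\tfrac12\big)^+$ of each color.
The stations $(v,t)$ consume nothing.
\end{enumerate}

Let $\kappa(x)$ be the amount of each color consumed at the station $x$, including the factor $c(e)$.
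Let $A(e)$ be the sum of $\kappa(x)$ over the stations belonging to $e$, and let $A=\sum_eA(e)$.

All amounts above are nonnegative.
The transfers of each color form an acyclic directed graph.
Indeed, a transfer by a wave leads to a later step or to a final station.
Within one step, red only moves from head ends to vertices and from vertices to tail ends, and blue only moves in the reverse order.

\begin{Lemma}\label{lem:balance}
At every station and for each color, the supply plus the incoming transfers is at least the consumption plus the outgoing transfers.
\end{Lemma}

\begin{proof}
At $(v,t)$, the red surplus is $\omega_tp\,\Phi(p)$ and the blue surplus is $-\omega_t(1-p)\Phi(p)$, where $p=p_t(v)$.
Both are nonnegative by \eqref{eq:kirchhoff}.
At the stations of source and target arcs we have equality, because $j=1$.
At a station $(e,v,t)$ of an inner arc with $\omega_t=1$, we have equality by \eqref{eq:tail} and \eqref{eq:head}.

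At a final station, both $P(u_h)+P(w_h)$ and $Q(u_h)+Q(w_h)$ are at least
\begin{equation*}
\frac{(u_h-w_h)^2}{8}=\frac{m_h^2}{2}\ge\Big(m_h-\frac12\Big)^+ .
\end{equation*}

It remains to consider a station $(e,v,h)$ of an inner arc when $r$ is odd.
For all real $s$ and all $q\ge0$,
\begin{equation}\label{eq:half}
(s+q)^2-2q[s]\ge(2s-1)^+,\qquad (s-q)^2+2q[s]\ge(2s-1)^+ .
\end{equation}
For $s\le0$ this is clear.
For $0\le s\le1$, both left sides equal $s^2+q^2$.
For $s\ge1$, they exceed the right sides by $(s+q-1)^2$ and $(s-q-1)^2$, respectively.

At a head, the incoming wave is $s+p$.
After multiplication by $4$, the red claim is the first inequality of \eqref{eq:half} with $q=p$, and the blue claim is the second one with $q=1-p$.
At a tail, the incoming wave is $p-s$.
The red claim is then the second inequality with $q=p$, and the blue claim is the first one with $q=1-p$.
\end{proof}

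\begin{Lemma}\label{lem:consumption}
Every arc $e=(a,b)$ that is not direct satisfies
\begin{equation*}
A(e)\ge\frac r2\,c(e)\big(X_r(b)-X_r(a)\big)^+ .
\end{equation*}
Consequently, $A\ge\frac r2\big(\|X_r\|-D\big)$.
\end{Lemma}

\begin{proof}
As $A(e)\ge0$, it suffices to show that $A(e)/c(e)\ge\sum_t\omega_t\big(p_t(a)-p_t(b)\big)$.
For source and target arcs, equality holds by definition.
For an inner arc and even $r$, replace each term on the right side of \eqref{eq:telescope} by its positive part, treating $m_h-1/2$ as one term.

For an inner arc and odd $r$, observe that $s_h(e,a)+s_h(e,b)=p_h(a)-p_h(b)+2m_{h-1}$.
So \eqref{eq:telescope}, applied with $h-1$ in place of $h$, gives
\begin{equation*}
\sum_{t=1}^h\omega_t\big(p_t(a)-p_t(b)\big)
=\sum_{v\in\{a,b\}}\bigg(\sum_{t=1}^{h-1}\delta_t(e,v)+\frac12\Big(s_h(e,v)-\frac12\Big)\bigg).
\end{equation*}
Taking positive parts term by term finishes the proof.
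\end{proof}

\subsection{Proof of Theorem~\ref{thm:flow}}\label{sub:flow}

We prove a slightly stronger statement, in which only the inner arcs contribute to the error.

\begin{Proposition}\label{prop:flow}
For every $r\ge1$, there is a local flow algorithm $F_r$ of radius $r$ such that $\|F_r(N)\|\ge D$ and
\begin{equation*}
\|F_r(N)\|\ge\|X_r\|-\frac Ir\ge\|f^*\|-\frac Ir .
\end{equation*}
\end{Proposition}

Fix a color, and let $\In(y)$ be the supply plus the incoming transfers of this color at the station $y$.
For a station $x$ with $\kappa(x)>0$, we define a random \emph{history} of this color as follows.
Start at $x$.
At the current station $y$, choose either the supply of $y$ or one of the transfers into $y$, each with probability equal to its amount divided by $\In(y)$.
If the supply is chosen, then stop.
Otherwise move to the station where the chosen transfer comes from, and continue.
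By Lemma~\ref{lem:balance}, every visited station has $\In(y)>0$.
By acyclicity, the process stops at a supply.

A \emph{record} consists of a station $x$ with $\kappa(x)>0$, a red history from $x$, and a blue history from $x$.
Its \emph{weight} is $\kappa(x)$ times the product of the probabilities of the two histories.
The total weight of all records is $A$.

\begin{Lemma}\label{lem:trace}
The total weight of the records that use a given transfer or supply is at most the amount of that transfer or supply.
\end{Lemma}

\begin{proof}
Consider one color, and let $\nu(y)$ be the total weight of the records whose history of this color visits $y$.
By the definition of a history, a transfer into $y$ or a supply at $y$ of amount $\alpha>0$ is used with total weight $\alpha\,\nu(y)/\In(y)$.
So it suffices to show that $\nu(y)\le\In(y)$.

We use induction on the length of the longest directed path of transfers starting at $y$.
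A history visiting $y$ either starts there, or reaches $y$ by following an outgoing transfer of $y$ backward.
By the induction hypothesis, $\nu(y)$ is at most $\kappa(y)$ plus the total amount of the outgoing transfers.
By Lemma~\ref{lem:balance}, this is at most $\In(y)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:flow}]
Call a record \emph{genuine} if both of its histories stop at genuine supplies.
Consider a genuine record whose station $x$ belongs to the arc $e_0$.

Red can leave the stations of an arc only through the head of the arc, and can enter them only through the tail.
Hence the red history, read from its supply to $x$, describes a directed walk that starts with a source arc and ends with $e_0$.
For blue, the roles of head and tail are reversed.
So the blue history, read from $x$ to its supply, describes a directed walk that starts with $e_0$ and ends with a target arc.
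Gluing the two walks along this occurrence of $e_0$, we obtain a directed walk from $S$ to $T$.

Put $g(e)=c(e)$ on the direct arcs.
On every other arc, put
\begin{equation*}
g(e)=\frac2r\sum_{\text{genuine records}}(\text{weight})\cdot(\text{number of occurrences of $e$ in the walk}).
\end{equation*}
As a combination of walks from $S$ to $T$, the function $g$ has equal inflow and outflow at each regular vertex.
We check the capacity constraints, the value and the locality.

\emph{Capacities.}
Let $e=(a,b)$ be an arc with $a\in R$.
An occurrence of $e$ in a walk, up to and including the gluing position, corresponds to a red transfer from some $(a,t)$ to $(e,a,t)$.
A later occurrence corresponds to a blue transfer from some $(e,a,t)$ to $(a,t)$.
Different occurrences in the same walk correspond to different transfers.
By Lemma~\ref{lem:trace},
\begin{equation*}
\frac r2\,g(e)\le\sum_{t=1}^h\omega_t\,c(e)\Big(p_t(a)+\big(1-p_t(a)\big)\Big)j_t(e,a)\le\frac r2\,c(e).
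\end{equation*}
A source arc $e$ occurs only as the first arc of a walk, and then the red history stops at one of the supplies of $e$.
These supplies add up to $\frac r2c(e)$, so again $g(e)\le c(e)$.
Thus $F_r(e)=g(e)-g(-e)$ is a flow.

\emph{Value.}
The spurious supplies of the two colors add up to $I/2$.
By Lemma~\ref{lem:trace}, the genuine records have total weight at least $A-I/2$.
Clearly $\|F_r(N)\|\ge D$, and by Lemma~\ref{lem:consumption},
\begin{equation*}
\|F_r(N)\|\ge D+\frac2r\Big(A-\frac I2\Big)\ge\|X_r\|-\frac Ir .
\end{equation*}

\emph{Locality.}
The supply, the consumption and the incoming transfers at $(v,t)$ and at $(e_0,v,t)$ are determined by $B_t(v)$.
When a history moves from a station at one vertex to a station at another vertex, the two vertices are adjacent and the step number decreases by one.
Hence all records starting at $(e_0,v,t)$, together with their weights, are determined by $B_t(v)$.
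Furthermore, every arc $e$ in their walks has an endpoint at distance at most $t-1$ from $v$.
For such an arc, $B_t(v)\subseteq B_{2t-1}(e)\subseteq B_r(e)$, because $2h-1\le r$.

If $r$ is even, then the records starting at $(e_0,*)$ are likewise determined by $B_h(e_0)$.
Every arc $e$ in their walks has an endpoint at distance at most $h-1$ from one endpoint of $e_0$, and so at distance at most $h$ from both.
Therefore $B_h(e_0)\subseteq B_{2h}(e)=B_r(e)$.

So all contributions to $g(e)$ and $g(-e)$ can be computed from $B_r(e)$.
The construction makes no arbitrary choices, so the result depends only on the isomorphism type of $B_r(e)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
Let $F_0$ saturate the direct arcs and send nothing else.
For $r\ge1$, let $F_r$ be as in Proposition~\ref{prop:flow}.
In both cases, the error $\eta=\|f^*\|-\|F_r(N)\|$ satisfies $r\eta\le I$ and $\eta\le\|f^*\|-D$.
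The arcs leaving $S$ have total capacity at least $\|f^*\|$, and so do the arcs entering $T$.
Hence $J\ge2(\|f^*\|-D)\ge2\eta$.
It follows that $(r+2)\eta\le I+J\le\capp(N)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cut}}

Let $r\ge1$, and apply Subsection~\ref{sub:ledger} with $2r$ in place of $r$.
Then $h=r$, all weights $\omega_t$ are $1$, and $X_{2r}$ is a local fractional cut algorithm of radius $r$.
We first show that
\begin{equation}\label{eq:upperA}
A\le r\big(\|f^*\|-D\big)+\frac I4 .
\end{equation}

Let $U\supseteq S$ be the set where a minimum cut takes the value $0$.
Call an arc \emph{crossing} if it is not direct, its tail is in $U$, and its head is not in $U$.
The crossing arcs have total capacity $\|f^*\|-D$.
Call a station \emph{left} if it is $(v,t)$ with $v\in U$, or if it belongs to an arc with head in $U$.
Call all other stations \emph{right}.

Add up the inequalities of Lemma~\ref{lem:balance} for red at the right stations and for blue at the left stations.
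This shows that $A$ is at most the sum of the red supplies on the right, the blue supplies on the left, the red transfers from left to right, and the blue transfers from right to left.
We bound these amounts.
\begin{itemize}
\item Each inner arc $e$ contributes exactly one of its two spurious supplies, that is, $c(e)/4$.
\item There is no genuine blue supply on the left.
The genuine red supplies on the right are those of the crossing source arcs, and they amount to $r\,c(e)$ for each such arc $e$.
\item The transfers in question occur only at the regular tails $a$ of crossing arcs $e$.
In step $t$, the red and the blue one add up to $c(e)j_t(e,a)\le c(e)$.
\end{itemize}
This proves \eqref{eq:upperA}.
Together with Lemma~\ref{lem:consumption}, it yields
\begin{equation*}
\|X_{2r}\|\le\|f^*\|+\frac{I}{4r}.
\end{equation*}

Let $C_0$ be the fractional cut that equals $1/2$ on $R$.
Then $\|C_0\|=D+J/2\le\|f^*\|+J/2$, which settles the case $r=0$.
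For $r\ge1$, put $C_r=(2rX_{2r}+C_0)/(2r+1)$.
The value of a fractional cut is a convex function of the cut, so
\begin{equation*}
\|C_r(N)\|-\|f^*\|\le\frac{I/2+J/2}{2r+1}\le\frac{\capp(N)}{4r+2}.
\end{equation*}
This completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:lower} and Corollary~\ref{cor:bounded}}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $L_k$ be the path $v_0,\dots,v_k$ with $S=\{v_0\}$ and $T=\{v_k\}$.
Give the edges $(v_i,v_{i+1})$ capacity $1$, and give their reverses capacity $0$.
When we compare two networks on the same path, we use the same seeds and identifiers in both.

For flows, let $N=L_{r+2}$, and let $N'$ be obtained from $N$ by setting the capacity of $(v_{r+1},v_{r+2})$ to $0$.
The only flow in $N'$ is the zero flow.
The edge $(v_0,v_1)$ has the same $r$-neighborhood in $N$ and $N'$, so the algorithm sends nothing on it in $N$ either.
The error in $N$ is therefore $1=\capp(N)/(r+2)$.

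For cuts, obtain $N_1$ and $N_2$ from $L_{2r+2}$ by setting the capacity of the first and the last edge, respectively, to $0$.
Both have total capacity $2r+1$ and maximum flow value $0$.
The vertex $v_{r+1}$ has the same $r$-neighborhood in the two networks, so it has the same expected output $\theta$.
The expected value of the fractional cut is at least $1-\theta$ in $N_1$, because of the edges after $v_{r+1}$.
It is at least $\theta$ in $N_2$, because of the edges before $v_{r+1}$.
One of these is at least $1/2=(2r+1)/(4r+2)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bounded}]
Since $\capp(N)\le dMn$, the algorithm in the first part is given by Theorem~\ref{thm:flow}.
For the lower bound, replace each vertex of $L_{r+2}$ by $q=\lfloor d/2\rfloor$ vertices, and each edge by a complete bipartite graph with forward capacities $M$.
Comparing with the network whose last layer of edges has capacity $0$, we see as above that an algorithm of radius $r$ outputs a flow of value $0$.
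Here $\|f^*\|=q^2M$ and $n=q(r+3)$, so $qM\le\eps(r+3)$.

For the second part, let $r=\lceil dM/\eps\rceil$.
At each sampled vertex $v$, compute
\begin{equation*}
\sum_{(v,b)\in\out(v)}c(v,b)\big(C_r(b)-C_r(v)\big)^+
\end{equation*}
from $B_{r+1}(v)$.
This number lies in $[0,dM]$.
Its mean is $\|C_r(N)\|/n$, which is within $\eps/4$ of $\|f^*\|/n$ by Theorem~\ref{thm:cut}.
The average of the samples has standard deviation at most $\eps/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:integer}}

We round the flow one binary digit at a time, as in \cite{Cohen}, and work on bounded pieces of the alternating trails, as in \cite{Fischer,CR}.
Errors in the low digits cost little, so shorter pieces suffice for them.
This keeps the total radius linear in $k$.

Each vertex seed can be split into infinitely many independent seeds.
One of these serves as a name, and the names are almost surely distinct.
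We use the names to fix all arbitrary choices, and to hand out independent random variables to the arcs leaving each vertex.

Let $g$ be the function on the arcs constructed in Subsection~\ref{sub:flow} with radius $k$.
The capacities are integers, so there are at most $\capp(N)$ arcs.
For a function $y$ on the arcs, let $\dv y(v)$ be its outflow minus its inflow at $v$, and put $\df(y)=\sum_{v\in R}|\dv y(v)|$.
Thus $\df(g)=0$.

Let $K=\lceil\log_2k\rceil$.
Round each $g(e)$ randomly, without bias, to one of the two nearest multiples of $2^{-K}$, and call the result $y_K$.
Then $0\le y_K\le c$ and $\df(y_K)\le2\capp(N)/k$.

For $i=K,\dots,1$, we turn $y_i$, whose values are multiples of $2^{-i}$, into $y_{i-1}$.
Call an arc \emph{odd} if $2^iy_i(e)$ is odd.
At each regular vertex, pair up the incident odd arcs, leaving at most one unpaired.
The pairs link the odd arcs into open or closed trails, on which we disregard the directions of the arcs.
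Each odd arc draws a uniform random number and a fair coin.
The \emph{leader} of an odd arc $e$ is the arc with the largest number among those at most $\ell_i=\lceil k2^{-i/2}\rceil$ steps from $e$ along its trail.
The coin of the leader says whether the leader is to be traversed forward or backward, and so it selects a direction of the trail.
If this direction traverses $e$ forward, then add $2^{-i}$ to $y_i(e)$, and otherwise subtract $2^{-i}$.
The other arcs are unchanged.

The values of $y_{i-1}$ are multiples of $2^{-(i-1)}$.
They lie between $0$ and $c$, because the capacities are integers.
Given $y_i$, each change has a uniformly random sign, so $\E y_{i-1}=\E y_i$.

We estimate the change of $\df$.
If $v$ has an unpaired odd arc, then $\dv y_i(v)$ is an odd multiple of $2^{-i}$.
Adding $\pm2^{-i}$ with a uniform sign does not change its expected absolute value.
Two arcs paired at $v$ and having the same leader make opposite contributions to $\dv y_{i-1}(v)-\dv y_i(v)$.
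If their sets of candidate leaders differ, then the union of these sets has more than $\ell_i$ elements, of which at most two are not common.
So their leaders differ with probability at most $2/\ell_i$, and in that case they contribute at most $2\cdot2^{-i}$ in absolute value.
There are at most $\capp(N)$ pairs, hence
\begin{equation*}
\E\df(y_{i-1})\le\E\df(y_i)+\frac{4\cdot2^{-i/2}\capp(N)}{k}.
\end{equation*}
Since $\sum_{i\ge1}2^{-i/2}<5/2$, the integer function $y_0$ satisfies $\E\df(y_0)\le12\capp(N)/k$.

Replace each arc $e$ by $y_0(e)$ parallel copies.
At each regular vertex, match as many entering copies as possible with leaving copies.
This splits the copies into directed trails.
The expected number of trails starting in $S$ is $\|F_k(N)\|\ge\|f^*\|-\capp(N)/k$.
At most $\df(y_0)$ of them end at a regular vertex, and at most $\capp(N)/k$ of them have more than $k$ arcs.
Keep exactly the trails from $S$ to $T$ with at most $k$ arcs.
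They form an integer flow with expected value at least $\|f^*\|-14\capp(N)/k$.
The radius used is $2k+\sum_{i=1}^K\ell_i+O(K+1)=O(k)$. \qed

\section{Unimodular random networks}

Let $(N,o)$ be a random rooted network that is connected and locally finite.
It is \emph{unimodular} \cite{AlLy} if it satisfies the Mass Transport Principle:
\begin{equation*}
\E\sum_{v}\mu(N,o,v)=\E\sum_{v}\mu(N,v,o)
\end{equation*}
for every nonnegative, measurable, isomorphism-invariant function $\mu$.
A \emph{factor flow} is a measurable function of the edge-rooted network that almost surely defines a flow.
A \emph{factor fractional cut} is defined in the same way from the vertex-rooted network.
Their values per vertex, and the capacity per vertex, are
\begin{gather*}
\|\underline f\|=\E\Big(\mathbf 1_{o\in S}\sum_{e\in\out(o)}f(e)\Big),\qquad
\|\underline X\|=\E\sum_{(o,b)\in\out(o)}c(o,b)\big(X(b)-X(o)\big)^+,\\
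\underline{\capp}(N)=\E\sum_{e\in\out(o)}c(e).
\end{gather*}

\begin{Theorem}\label{thm:uni}
Let $(N,o)$ be a locally finite unimodular random network with $\underline{\capp}(N)<\infty$.
For every $r\ge1$, the local algorithms $F_r$ and $X_r$ give a factor flow and a factor fractional cut with
\begin{equation*}
0\le\|\underline X_r\|-\|\underline F_r\|\le\frac{\underline{\capp}(N)}{r}.
\end{equation*}
The supremum of the values of factor flows equals the infimum of the values of factor fractional cuts, and both algorithms are within $\underline{\capp}(N)/r$ of this number.
\end{Theorem}

\begin{proof}
We first show that $\|\underline f\|\le\|\underline X\|$ for every factor flow $f$ and factor fractional cut $X$.
Since $|f(e)|\le c(e)+c(-e)$, all sums below are integrable.
Put $p=1-X$, and let $b$ run over the neighbors of $o$.
We use the conservation law, and then twice the Mass Transport Principle together with the antisymmetry of $f$:
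\begin{align*}
\|\underline f\|=\E\sum_bf(o,b)\,p(o)
&=\frac12\,\E\sum_bf(o,b)\big(p(o)-p(b)\big)\\
&=\E\sum_bf(o,b)\big(p(o)-p(b)\big)^+\le\|\underline X\| .
\end{align*}

The constructions of Subsections~\ref{sub:waves}--\ref{sub:flow} are measurable, and each quantity in them involves only a finite neighborhood.
In a locally finite network, each station has finitely many transfers, and every directed path of transfers has length $O(r)$.
So Lemmas~\ref{lem:balance} and~\ref{lem:trace}, the inequality for $A(e)$ in Lemma~\ref{lem:consumption}, and the proof that $F_r$ is a flow apply without change.

Only the estimate of the value used a global sum, and we replace this sum by a mass transport.
Each record sends its weight from the tail of the arc to which its starting station belongs.
If the record is genuine, then the weight goes to the source where its walk begins.
Otherwise it goes to the tail of the arc whose spurious supply the record uses, with preference to red if there are two.

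Let $\underline D$ be the expected capacity of the direct arcs leaving $o$.
By Lemma~\ref{lem:consumption}, the expected mass sent by $o$ is at least $\frac r2\big(\|\underline X_r\|-\underline D\big)$.
The expected mass that $o$ receives from genuine records is $\frac r2\big(\|\underline F_r\|-\underline D\big)$.
By Lemma~\ref{lem:trace}, the expected mass that it receives from the other records is at most $\underline{\capp}(N)/2$.
The Mass Transport Principle now gives $\|\underline X_r\|-\|\underline F_r\|\le\underline{\capp}(N)/r$.
The remaining assertions follow from this and from the inequality $\|\underline f\|\le\|\underline X\|$, by letting $r$ tend to infinity.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AlLy}
D.~Aldous and R.~Lyons.
Processes on unimodular random networks.
\emph{Electronic Journal of Probability}, 12:1454--1508, 2007.

\bibitem{Bialek}
J.~Bialek.
Tracing the flow of electricity.
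\emph{IEE Proceedings -- Generation, Transmission and Distribution}, 143:313--320, 1996.

\bibitem{BPRS}
S.~P. Boyd, T.~Parshakova, E.~K. Ryu, and J.~J. Suh.
Optimization algorithm design via electric circuits.
arXiv:2411.02573, 2024.

\bibitem{ChP}
A.~Chambolle and T.~Pock.
A first-order primal-dual algorithm for convex problems with applications to imaging.
\emph{Journal of Mathematical Imaging and Vision}, 40:120--145, 2011.

\bibitem{Cohen}
E.~Cohen.
Approximate max-flow on small depth networks.
\emph{SIAM Journal on Computing}, 24:579--597, 1995.

\bibitem{CR}
E.~Cohen and M.~Roghani.
Optimal LCA and sublinear estimation for bipartite matching in $\Delta^{O(1/\eps)}$ queries.
arXiv:2611.06024, 2026.

\bibitem{Csoka}
E.~Cs\'oka.
Variants of local algorithms on sparse graphs.
arXiv:1202.1565.

\bibitem{CsP}
E.~Cs\'oka and A.~Pongr\'acz.
Local algorithms for the maximum flow and minimum cut in bounded-degree networks.
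arXiv:1005.0513.

\bibitem{Fettweis}
A.~Fettweis.
Wave digital filters: theory and practice.
\emph{Proceedings of the IEEE}, 74:270--327, 1986.

\bibitem{Fischer}
M.~Fischer.
Improved deterministic distributed matching via rounding.
arXiv:1703.00900, 2017.

\bibitem{FoFu}
L.~R. Ford and D.~R. Fulkerson.
Maximal flow through a network.
\emph{Canadian Journal of Mathematics}, 8:399--404, 1956.

\bibitem{HHS}
B.~Haeupler, D.~E. Hershkowitz, and T.~Saranurak.
Maximum length-constrained flows and disjoint paths: distributed, deterministic and fast.
arXiv:2111.01422, 2021.

\bibitem{KMW06}
F.~Kuhn, T.~Moscibroda, and R.~Wattenhofer.
The price of being near-sighted.
In \emph{Proceedings of the 17th ACM-SIAM Symposium on Discrete Algorithms}, 2006.

\bibitem{KMW16}
F.~Kuhn, T.~Moscibroda, and R.~Wattenhofer.
Local computation: lower and upper bounds.
\emph{Journal of the ACM}, 63(2), 2016. arXiv:1011.5470.

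\bibitem{LS}
J.~Li and T.~Saranurak.
Local Sherman's algorithm for multi-commodity flow.
arXiv:2501.10632, 2025.

\bibitem{Linial}
N.~Linial.
Locality in distributed graph algorithms.
\emph{SIAM Journal on Computing}, 21:193--201, 1992.

\bibitem{LM}
P.-L. Lions and B.~Mercier.
Splitting algorithms for the sum of two nonlinear operators.
\emph{SIAM Journal on Numerical Analysis}, 16:964--979, 1979.

\bibitem{Lovasz}
L.~Lov\'asz.
Flows on measurable spaces.
\emph{Geometric and Functional Analysis}, 31:402--437, 2021.

\bibitem{Minty}
G.~J. Minty.
Monotone networks.
\emph{Proceedings of the Royal Society of London, Series A}, 257:194--212, 1960.

\bibitem{NgOn}
H.~N. Nguyen and K.~Onak.
Constant-time approximation algorithms via local improvements.
In \emph{Proceedings of the 49th IEEE Symposium on Foundations of Computer Science}, pages 327--336, 2008.

\bibitem{Sherman}
J.~Sherman.
Area-convexity, $\ell_\infty$ regularization, and undirected multicommodity flow.
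In \emph{Proceedings of the 49th ACM Symposium on Theory of Computing}, 2017.

\bibitem{Suomela}
J.~Suomela.
Survey of local algorithms.
\emph{ACM Computing Surveys}, 45(2), 2013.

\end{thebibliography}

\end{document}
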